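\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\newtheorem{propositionletter}[theoremletter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Mexp}{\mathcal{M}_{\mathrm{exp}}}

\title{A short proof of scaling rigidity for lamplighters\\
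with lamps of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-isometry is quasi-$k$-to-one when taking pre-images multiplies the size
of finite sets by $k$, up to a boundary term. A theorem of Dumoncel states that,
if $N$ and $M$ have polynomial growth of degrees $n$ and $m$, and if all
quasi-isometries $N\wr G\to M\wr H$ are aptolic up to bounded distance, then they
are all quasi-$\frac mn$-to-one. We prove this from the definitions in about a
page. The proof rests on a single one-sided inequality, which has no error term
and is applied once to the map and once to its quasi-inverse. We also show that
the resulting triviality of the scaling group of $N\wr G$ can fail when $N$ has
intermediate growth.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} Primary 20F65; Secondary 20F69.}

\tableofcontents

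\section{Introduction}\label{section1}

A quasi-isometry between finitely generated groups controls the cardinalities of
finite sets only up to multiplicative constants. For some amenable groups much
more is true: the geometry dictates the exact rate at which a quasi-isometry
compresses large sets. The study of this phenomenon goes back to
Whyte~\cite{Why99}, who characterised the quasi-isometries at bounded distance
from a bijection, and to Dymarz~\cite{Dym10}, who used lamplighters over $\Z$ to
separate quasi-isometry from biLipschitz equivalence among groups.

Genevois and Tessera~\cite{GT22} gave a general framework. They introduced
\emph{quasi-$k$-to-one} quasi-isometries for every real $k>0$ (see
Section~\ref{section2}), and the \emph{scaling group} $\Sc(X)$ of an amenable
group $X$, which consists of the factors $k$ realised by quasi-isometries
$X\to X$. In~\cite{GT24} they classified lamplighters with finite lamps over
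finitely presented one-ended groups, by means of maps of the following kind.

\begin{definition}
A map $\varphi\colon N\wr G\to M\wr H$ has \emph{aptolic form} if it treats the
two coordinates separately, that is, $\varphi(c,p)=(\alpha(c),\beta(p))$ for some
$\alpha\colon N^{(G)}\to M^{(H)}$ and $\beta\colon G\to H$. A quasi-isometry is
\emph{aptolic} if both it and one of its quasi-inverses have aptolic form.
\end{definition}

Our purpose is to give a short proof of Dumoncel's theorem on infinite lamp
groups.

\begin{theoremletter}\label{thm:main}
Let $N,M,G,H$ be infinite finitely generated groups, where $N$ and $M$ have
polynomial growth of degrees $n$ and $m$. Every quasi-isometry
$N\wr G\to M\wr H$ at bounded distance from an aptolic one is
quasi-$\frac mn$-to-one.
\end{theoremletter}

The main theorem of~\cite{Dum25}, which is also Theorem~IV.A of the
thesis~\cite{Dum26}, is the case where $G$ and $H$ are amenable and all
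quasi-isometries are at bounded distance from aptolic ones. That the groups are
infinite is tacit there, and cannot be dispensed with (Remark~\ref{rem:finite}).

Bensaid, Genevois and Tessera~\cite{BGT24} proved that aptolicity is automatic
when the bases are finitely presented and lie in a class $\Mexp$, recalled in
Section~\ref{section5}. As in~\cite{Dum25}, this gives:

\begin{corollaryletter}\label{cor:Mexp}
In the setting of Theorem~\ref{thm:main}, suppose that $G$ and $H$ are finitely
presented, amenable and in $\Mexp$. Then all quasi-isometries $N\wr G\to M\wr H$
are quasi-$\frac mn$-to-one, and if one exists, then so does a
quasi-$\frac mn$-to-one quasi-isometry $G\to H$. Moreover $\Sc(N\wr G)=\{1\}$.
\end{corollaryletter}

\noindent\textbf{Comparison with the earlier proof.}
The argument of~\cite{Dum25} has five stages:
\begin{enumerate}
\item a structure theorem for the pairs $(\alpha,\beta)$ that define aptolic
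quasi-isometries (Proposition~3.3 there);
\item an analysis of the effect of $\alpha$ on cosets (Proposition~3.5 and
Lemma~3.6);
\item a comparison of the growth of certain infinite subspaces of the two wreath
products (Claim~4.1);
\item boundary estimates showing that $\beta$ is quasi-$\frac mn$-to-one
(Claim~4.2);
\item two transfers of this property, from $\beta$ to the aptolic map and from
there to nearby maps, which rely on~\cite[Lemma~3.9]{GT24}
and~\cite[Proposition~3.6]{GT22}.
\end{enumerate}
We prove instead that a map $\varphi$ of aptolic form satisfies
\[
 n\,|F|\le m\,|\varphi(F)^{+L}|\qquad\text{for all finite }F\subset N\wr G,
\]
provided that it is $L$-Lipschitz and has uniformly bounded fibres. Here the
exponent $+L$ denotes the $L$-neighbourhood. This statement involves no inverse
map, and it follows from an injection between two finite sets of colourings. So
the structure theorem, the cosets and the growth of subspaces are not needed. Since
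there is no error term, the passage from the base to the wreath product is a plain
sum. Finally, the inequalities for $\varphi$ and for its quasi-inverse bound the
pre-images under any nearby map from above and from below. This replaces stages~4
and~5, and a boundary appears only in this last step. The proof of
Theorem~\ref{thm:main} quotes no result.

We know of no proof independent of Dumoncel's. Our comparison is with the arXiv
text of February 2025, in which stage~3 also needs a correction
(Remark~\ref{rem:equality}); we have not checked whether the account
in~\cite{Dum26} amends it.

\smallskip
\noindent\textbf{Origin of the ideas.}
Counting the colourings supported on a finite set is the method
of~\cite[Section~3]{GT24} for finite lamps. The injectivity of $\alpha$ and the
slicing of a set along copies of the base also come from there. Using growth
degrees in place of cardinalities is Dumoncel's idea. The inequality above has the
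shape of Hall's marriage condition, whose relevance to quasi-isometries is
familiar from~\cite{Why99}. Our contribution is to prove it directly in the wreath
product and to observe that nothing else is required.

\smallskip
\noindent\textbf{Lamps of intermediate growth.}
Question~6.2 of~\cite{Dum25} asks whether the last assertion of
Corollary~\ref{cor:Mexp} extends to lamp groups of intermediate growth. As a
complement, independent of the proof of Theorem~\ref{thm:main}, we show that it
does not.

\begin{propositionletter}\label{prop:intermediate}
There are a finitely generated group $\Gamma$ of intermediate growth and a
finitely presented amenable group $G$ in $\Mexp$ such that
$2\in\Sc(\Gamma\wr G)$.
\end{propositionletter}

\noindent\textbf{Plan of the paper.}
Section~\ref{section2} fixes the definitions. The inequality is proved in
Section~\ref{section3}, and Theorem~\ref{thm:main} in Section~\ref{section4}.
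Section~\ref{section5} derives Corollary~\ref{cor:Mexp}. Section~\ref{section6}
discusses the hypotheses and proves Proposition~\ref{prop:intermediate}.

\section{Coarse geometry and scaling quasi-isometries}\label{section2}

\subsection{Notations}
Each group $X$ comes with a finite symmetric generating set, and we regard it as
the vertex set of its Cayley graph, with the word metric $d$. We write $B(x,r)$
for the closed ball and $\gamma_X(r)$ for its cardinality. For $S\subset X$, we
put $S^{+r}=\bigcup_{x\in S}B(x,r)$ and $\partial S=S^{+1}\setminus S$.

The group $X$ has \emph{polynomial growth of degree $n$} if $\gamma_X(r)/r^n$
stays between two positive constants for $r\ge1$. When $X$ is infinite, $n>0$.

\subsection{Measure-scaling quasi-isometries}
For Cayley graphs, the usual definition of a \emph{quasi-isometry}
$f\colon X\to Y$ amounts to the following: $f$ is Lipschitz, and there is a
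Lipschitz map $g\colon Y\to X$, called a \emph{quasi-inverse}, such that
$g\circ f$ and $f\circ g$ are at bounded distance from the identity maps. In
particular the fibres of $f$ have uniformly bounded diameter, so finite sets have
finite pre-images.

\begin{definition}[\cite{GT22}]
Given $k>0$, a quasi-isometry $f\colon X\to Y$ is \emph{quasi-$k$-to-one} if, for
some constant $C$, all finite sets $S\subset Y$ satisfy
\[
 \bigl|\,k|S|-|f^{-1}(S)|\,\bigr|\le C\,|\partial S|.
\]
\end{definition}

If $Y$ is amenable, then $f$ determines $k$, which is the limit of
$|f^{-1}(S_i)|/|S_i|$ along any F\o lner sequence $(S_i)$ of $Y$.

\section{Aptolic quasi-isometries}\label{section3}

\subsection{Wreath products}
Let $N^{(G)}$ be the group of finitely supported maps $G\to N$, called
\emph{colourings}, and let $\mathbf 1$ be the trivial colouring. An element of
$N\wr G=N^{(G)}\rtimes G$ is a pair $(c,p)$, where $c$ is a colouring and
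$p\in G$ is the position of an \emph{arrow}. The standard Cayley graph has two
kinds of edges. An \emph{arrow move} keeps $c$ and replaces $p$ by a neighbour in
$G$. A \emph{colour move} keeps $p$ and replaces the single value $c(p)$ by a
neighbour in $N$.

Along a path of length at most $L$ starting at $(c,p)$, the arrow stays in
$B(p,L)$ and there are at most $L$ colour moves. Hence
\begin{equation}\label{eq:local}
 d\bigl((c,p),(c',p)\bigr)\le L
 \quad\Longrightarrow\quad
 \begin{cases}
  c=c'\text{ outside }B(p,L),\\
  d(c(t),c'(t))\le L\text{ for all }t.
 \end{cases}
\end{equation}

\subsection{A one-sided inequality}

\begin{proposition}\label{prop:key}
Let $N,M,G,H$ be as in Theorem~\ref{thm:main}. Let
$\varphi\colon N\wr G\to M\wr H$, $\varphi(c,p)=(\alpha(c),\beta(p))$, be an
$L$-Lipschitz map whose fibres have diameter at most some constant $\Delta$. Then
every finite set $F\subset N\wr G$ satisfies
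\[
 n\,|F|\le m\,|\varphi(F)^{+L}|.
\]
\end{proposition}

\begin{proof}
First, $\alpha$ is injective. Indeed, if $\alpha(c)=\alpha(c')$, then for every
$p\in G$ the points $(c,p)$ and $(c',p)$ lie in the same fibre, so $c=c'$ outside
$B(p,\Delta)$ by~\eqref{eq:local}. As $G$ is infinite, each of its points lies
outside one of these balls, and so $c=c'$.

Now let $A\subset G$ be finite, put $A'=\beta(A)^{+L}$, and let $r\ge1$ be an
integer. Consider the $\gamma_N(r)^{|A|}$ colourings that are supported in $A$
and take their values in $B(1_N,r)$. Each such colouring $u$ is obtained from
$\mathbf 1$ in at most $|A|r$ steps, where a step $v\to v'$ replaces the value at
one point $p\in A$ by a neighbouring value. For such a step, $(v,p)$ and $(v',p)$
are adjacent, so
\[
 d\bigl((\alpha(v),\beta(p)),(\alpha(v'),\beta(p))\bigr)\le L.
\]
By~\eqref{eq:local}, passing from $\alpha(v)$ to $\alpha(v')$ changes nothing
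outside $A'$, and moves each value by at most $L$. Therefore $\alpha(u)$ agrees
with $\alpha(\mathbf 1)$ outside $A'$, and at each $t\in A'$ its value lies in the
ball of radius $L|A|r$ about $\alpha(\mathbf 1)(t)$. Since $\alpha$ is injective,
\begin{equation}\label{eq:count}
 \gamma_N(r)^{|A|}\le\gamma_M\bigl(L|A|r\bigr)^{|A'|}.
\end{equation}
Keeping $A$ fixed and comparing the exponents of $r$ as $r\to\infty$, we get
\begin{equation}\label{eq:base}
 n\,|A|\le m\,|\beta(A)^{+L}|.
\end{equation}

Finally, write $F=\bigsqcup_c\,\{c\}\times A_c$, where $c$ runs over finitely many
distinct colourings. Using arrow moves only, we see that $\varphi(F)^{+L}$
contains the sets $\{\alpha(c)\}\times\beta(A_c)^{+L}$. These are pairwise
disjoint because $\alpha$ is injective. Summing~\eqref{eq:base} over the sets
$A_c$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section4}

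Put $X=N\wr G$ and $Y=M\wr H$. Let $f\colon X\to Y$ be a quasi-isometry at bounded
distance from an aptolic quasi-isometry $\varphi$, and let $\psi$ be a
quasi-inverse of $\varphi$ of aptolic form. Choose $L\ge1$ such that $\varphi$ and
$\psi$ are $L$-Lipschitz, $f$ is within $L$ of $\varphi$, and $\varphi\circ\psi$
is within $L$ of $\Id_Y$. Put $R=L^2+2L$. For $x\in X$ and $y\in Y$, we have
\begin{equation}\label{eq:close}
 d(\varphi(x),y)\le L\ \text{ or }\ d(x,\psi(y))\le L
 \quad\Longrightarrow\quad d(f(x),y)\le R.
\end{equation}
This is the triangle inequality along $f(x),\varphi(x),y$ in the first case, and
along $f(x)$, $\varphi(x)$, $\varphi(\psi(y))$, $y$ in the second.

Let $S\subset Y$ be finite, and consider the finite sets $F=f^{-1}(S)$ and
$D=(\partial S)^{+R}$. If $y\notin D$, then the connected set $B(y,R)$ misses
$\partial S$, so it is either contained in $S$ or disjoint from $S$. Thus, for
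$x,y$ as in~\eqref{eq:close} with $y\notin D$, we have $x\in F$ if and only if
$y\in S$. It follows that
\[
 \psi(S\setminus D)^{+L}\subset F
 \qquad\text{and}\qquad
 \varphi(F)^{+L}\subset S\cup D.
\]
Proposition~\ref{prop:key}, applied to $\psi$ and to $\varphi$, now gives
\[
 m\,|S\setminus D|\;\le\; n\,|F|\;\le\; m\,|S\cup D|.
\]
Consequently
\[
 \Bigl|\frac mn|S|-|f^{-1}(S)|\Bigr|
 \;\le\;\frac mn\,|D|\;\le\;\frac mn\,\gamma_Y(R)\,|\partial S|,
\]
and $f$ is quasi-$\frac mn$-to-one. \qed

\section{Applications}\label{section5}

The classification results of~\cite{Dum25} also use the scaling property of the
map between the bases. It comes from the same argument.

\begin{proposition}\label{prop:base}
Let $N,M,G,H$ be as in Theorem~\ref{thm:main}. If $\varphi=(\alpha,\beta)$ is an
aptolic quasi-isometry $N\wr G\to M\wr H$, then $\beta\colon G\to H$ is a
quasi-$\frac mn$-to-one quasi-isometry.
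\end{proposition}

\begin{proof}
Let $\psi=(\alpha',\beta')$ be a quasi-inverse of aptolic form. In a wreath
product, the maps $p\mapsto(\mathbf 1,p)$ and $(c,p)\mapsto p$ are $1$-Lipschitz.
Hence $\beta$ and $\beta'$ are Lipschitz and quasi-inverse to each other, with the
same constants as $\varphi$ and $\psi$. Section~\ref{section4} uses the wreath
product structure only through Proposition~\ref{prop:key}. It therefore applies
with $(G,H,\beta,\beta,\beta')$ in place of $(X,Y,f,\varphi,\psi)$, once that
proposition is replaced by~\eqref{eq:base} for $\beta$ and for $\beta'$.
\end{proof}

Following~\cite{BGT24}, a family $\mathcal W$ of subsets of $G$ is \emph{coarsely
separating} if there are $k,\ell$ with the following property. For each $r$, one
can find $W\in\mathcal W$ and two points of $G\setminus W^{+\ell}$, at distance at
least $r$ from $W$, that are not joined by any chain in $G\setminus W^{+\ell}$
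with steps of length at most $k$. The group $G$ belongs to $\Mexp$ if, for every
such family, $\sup\{|W\cap B(w,r)|: w\in W\in\mathcal W\}$ grows exponentially
in~$r$.

\begin{theorem}[{\cite[Theorem~6.30]{BGT24}}]\label{thm:BGT}
If $N,M$ are infinite finitely generated groups of subexponential growth and
$G,H$ are infinite finitely presented groups in $\Mexp$, then each quasi-isometry
$N\wr G\to M\wr H$ is at bounded distance from an aptolic one.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:Mexp}]
Theorem~\ref{thm:BGT} allows us to apply Theorem~\ref{thm:main} and
Proposition~\ref{prop:base}, which give the first two assertions. In particular,
all quasi-isometries $N\wr G\to N\wr G$ are quasi-one-to-one. Since $N\wr G$ is
amenable, they have no other scaling factor.
\end{proof}

\section{Comments and questions}\label{section6}

\begin{remark}\label{rem:finite}
Requiring the four groups to be infinite excludes only cases in which the
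statement is meaningless, vacuous or false in general. The ratio $\frac mn$ is a
positive number only if $N$ and $M$ are infinite. A quasi-isometry of aptolic form
sends $\{\mathbf 1\}\times G$ into $\{\alpha(\mathbf 1)\}\times H$ with finite
fibres, so there is no aptolic quasi-isometry when exactly one of $G,H$ is finite.
When both are finite the statement can fail: for $G=H=\{1\}$ and $N=M=\Z$, every
quasi-isometry is aptolic, but $x\mapsto2x$ is not quasi-one-to-one.

For non-trivial finite lamp groups and infinite bases, taking $r$ large
in~\eqref{eq:count} gives~\eqref{eq:base} with $n=\log|N|$ and $m=\log|M|$. The
rest of the proof is unchanged, and recovers the scaling factor
$\log|M|/\log|N|$ of~\cite{GT24}.
\end{remark}

\begin{remark}\label{rem:equality}
Claim~4.1 of~\cite{Dum25} asserts the equality $n|A|=m|\beta(A)^{+K}|$ for all
finite $A\subset G$, where $K$ is a sufficiently large constant. This fails for
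the identity map as soon as $K\ge1$ and $A\neq\emptyset$. The proof given there
treats a certain union of cosets as a finite union, which it need not be when the
lamp groups are infinite. Only the inequality~\eqref{eq:base} holds in general,
and as we have seen it is enough.
\end{remark}

We turn to lamps of intermediate growth. We use two known facts about the first
Grigorchuk group. It is finitely generated of intermediate growth~\cite{Gri84}.
It also has a finite-index subgroup $\Lambda$ containing a subgroup
$\Lambda_0\cong\Lambda\times\Lambda$ of finite index~\cite[Chapter~VIII]{Har00}.
We first build from $\Lambda$ a group biLipschitz equivalent to its own square,
and then group lamps into blocks as in~\cite[Proposition~5.1]{Dum25}.

\begin{proof}[Proof of Proposition~\ref{prop:intermediate}]
Let $J$ be a cyclic group of order $[\Lambda:\Lambda_0]$, and write
$\Lambda=\bigsqcup_{j\in J}\Lambda_0t_j$. The map $(h,j)\mapsto ht_j$ is a
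bijection $\Lambda_0\times J\to\Lambda$ at bounded distance from the
quasi-isometry $(h,j)\mapsto h$, so it is biLipschitz. The group
$\Gamma=\Lambda\times J$ has intermediate growth, and
$\Gamma\times\Gamma\cong(\Lambda_0\times J)\times J$. Hence there is a
$C$-biLipschitz bijection $\sigma\colon\Gamma\times\Gamma\to\Gamma$ for some $C$.
After a left translation, we may assume that $\sigma(1,1)=1$.

Take $G=\BS(1,2)\times\Z$, where $\BS(1,2)$ is the solvable Baumslag--Solitar
group. Then $G$ is finitely presented and amenable, and it lies in $\Mexp$
by~\cite[Theorem~1.4]{BGT24}. We generate direct products by the generators of
their factors. The formula
\[
 \alpha(c)(g,i)=\sigma\bigl(c(g,2i),\,c(g,2i+1)\bigr)
\]
defines a bijection $\alpha$ of $\Gamma^{(G)}$. Define two maps from
$\Gamma\wr G$ to itself by
\[
 \varphi\bigl(c,(g,i)\bigr)=\bigl(\alpha(c),(g,\lfloor i/2\rfloor)\bigr),
 \qquad
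 \psi\bigl(c,(g,i)\bigr)=\bigl(\alpha^{-1}(c),(g,2i)\bigr).
\]
Both send the endpoints of an arrow move to points at distance at most $2$. A
colour move at $(g,i)$ changes $\alpha(c)$ only at $(g,\lfloor i/2\rfloor)$, and
by at most $C$. It changes $\alpha^{-1}(c)$ only at $(g,2i)$ and $(g,2i+1)$, and
by at most $C$ in total. So $\varphi$ and $\psi$ are $(C+2)$-Lipschitz. As
$\varphi\circ\psi=\Id$ and $\psi\circ\varphi$ is within $1$ of $\Id$, the map
$\varphi$ is a quasi-isometry. Every point has exactly two pre-images under
$\varphi$, whence $2\in\Sc(\Gamma\wr G)$.
\end{proof}

This example depends on the self-similarity of the lamp group, which leaves the
following question.

\begin{question}
Does some finitely generated group $\Gamma$ of intermediate growth satisfy
$\Sc\bigl(\Gamma\wr(\BS(1,2)\times\Z)\bigr)=\{1\}$?
\end{question}

\end{document}
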